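# A cascade of re-entrant superfluids in the two-dimensional disordered Bose-Hubbard model at $n=1$ filling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the ground-state phase diagram of the two-dimensional Bose-Hubbard model with box disorder at unit filling, for hopping of large but fixed range $R$. No mean-field approximation or occupation cut-off is used. As $R$ grows, the superfluid region converges to an infinite sequence of re-entrant fingers, one for each occupation number that the disorder activates. We find every finger and the exponent of its condensate fraction. Between the fingers the system is a gapless insulator. At fixed interaction, increasing disorder can therefore destroy and restore the condensate arbitrarily many times.

## I. Introduction

Bosons in a random chemical potential can form a Mott insulator, a superfluid (SF) or a Bose glass (BG) [1,2]. At unit filling, quantum Monte Carlo finds a superfluid finger in the plane of repulsion $U$ and disorder width $\Delta$, in which disorder first creates superfluidity and then removes it [3,4]. Niederle and Rieger [5] and Gupta [6] obtain this finger from percolation of the sites that mean-field theory marks as superfluid. Gupta's boundary depends on a cut-off imposed on the local order parameter, and the robustness of the finger is argued phenomenologically.

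Other approximate theories relate the finger to the onset of double occupancy [7], and find multiple re-entrance in a narrow window for speckle disorder [8]. Rigorous work covers infinite-range hopping [9], the clean ground-state energy at large coordination number [10], and one-dimensional hard-core bosons [11]. For two-level sites, the logarithmic instability used below goes back to Ma and Lee [12]. Its breakdown at finite connectivity was studied by the cavity method in Ref. [13].

Here we treat the full quantum model with hopping range $R$. We prove re-entrance, locate the SF-BG boundary exactly as $R\to\infty$, and show that the known finger is the first of infinitely many.

The proofs adapt several established ideas:

- the Simon-Lieb and Gaussian inequalities, and switching in two replicas [14,15];
- multiscale analysis [16];
- second moments over unpredictable paths [17,18].

The closest use of the last idea is the proof of condensation for dilute hard spheres [19], which also reassigns particles along a random route. All the estimates we need are proved below.

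Section II gives the model and its strong-coupling bounds. Section III derives the phase diagram by counting resonances, states it as a theorem, and proves it.

## II. Disordered Bose-Hubbard Hamiltonian with hopping of range $R$

On a square $\Lambda\subset\mathbb Z^2$ with open boundaries, let

$$H=-\sum_{x\ne y}t_{xy}b_x^\dagger b_y+\sum_xV_x(n_x),\qquad V_x(n)=\frac U2n(n-1)-\mu_xn .\tag{1}$$

Here $\mu_x=\mu+\epsilon_x$, and the $\epsilon_x$ are independent and uniform on $[-\Delta/2,\Delta/2]$. With $|\cdot|$ the $\ell^1$ norm, the hopping is

$$t_{xy}=t_0e^{-|x-y|/R},\qquad t_0=\frac J{4z},\qquad z=R^2 .$$

Thus $\sum_yt_{xy}=J(1+o(1))$. We keep $U$, $\Delta$ and

$$J_*=2J\ln z$$

fixed. The symbol $o(1)$ refers to $R\to\infty$, and the volume limit is always taken first. Constants $C,c$ do not depend on $R$, on $\Lambda$, or on $\mu$ in the interval considered. The ground state is almost surely unique, has a definite particle number $N$, and is nonnegative in the occupation basis. We write $\langle\cdot\rangle$ for its expectation and $\mathbb E$ for the disorder average.

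The levels $m-1$ and $m$ of an isolated site cross at $\mu_x=(m-1)U$. Let $\xi_x$ be the distance from $\mu_x$ to the nearest crossing, and $m_x$ the index of that crossing. The atomic ground occupation $\bar n_x$ is $m_x-1$ or $m_x$, and the other of these two levels lies $\xi_x$ higher. The atomic susceptibility is

$$\chi_x=\frac{\bar n_x+1}{U\bar n_x-\mu_x}+\frac{\bar n_x}{\mu_x-U(\bar n_x-1)}=\frac{m_x}{\xi_x}+O(1).$$

### A. A correlation inequality

Let $G_{xy}(\tau)=\langle\mathcal T\,b_y(\tau)b_x^\dagger(0)\rangle$ be the imaginary-time Green function. It is nonnegative and symmetric in $x,y$. Put

$$\chi_{xy}=\int G_{xy}\,d\tau,\qquad \bar G_{xy}=\sup_\tau G_{xy},\qquad \nu=\max_x\langle n_x+1\rangle .$$

By Cauchy-Schwarz, $\bar G_{xy}\le\nu$. A superscript $A$ refers to the isolated subsystem $A$, with correlations set to zero outside $A$.

We also need modified Hamiltonians. If their ground state is degenerate, we use the zero-temperature limit of the Gibbs state.

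**Lemma 1.** For arbitrary symmetric $t_{uv}\ge0$ and $x\in A$,

$$G_{xy}(\tau)\le G^A_{xy}(\tau)+\sum_{u\in A,\,v\notin A}\int ds\,G^A_{xu}(s)\,t_{uv}\,G_{vy}(\tau-s).\tag{2}$$

The amplitudes of hops entirely outside $A$ may be multiplied by nonnegative occupation-dependent factors that keep $H$ Hermitian and bounded below.

*Proof.* Work at inverse temperature $\beta$. We first show that time-ordered correlations in $A$ obey

$$\langle b_1^\dagger\cdots b_p^\dagger\,b_{1'}\cdots b_{p'}\rangle\le\sum_j\langle b_1^\dagger b_{j'}\rangle\,\langle\text{remaining factors}\rangle ,\tag{3}$$

where each label stands for a site and a time.

Take two copies of $A$, red ($b$) and blue ($a$). On each site,

$$V(n)+V(n')=V(n+n')-U\,(b^\dagger a^\dagger)(ba).$$

Expand the trace in the hopping and in the last term. This gives world-line diagrams of nonnegative weight. The lines present at time $0$ are labelled and glued to those at time $\beta$ in all ways, with the usual factorial normalization. Each $ba$ ends one line of each colour, and each $b^\dagger a^\dagger$ starts one of each. The weight of an allowed diagram does not depend on its colouring.

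Put all sources in the red copy. Starting at $b_1^\dagger$, follow red lines forwards and blue lines backwards, passing to the partner line at each $ba$ or $b^\dagger a^\dagger$. This walk can be retraced uniquely, so it terminates, and it can only terminate at some $b_{j'}$. Exchange the colours along it. The result is an allowed diagram of equal weight in which $b_1^\dagger$ and $b_{j'}$ are blue. The map is injective, which proves (3).

Now expand $G_{xy}$ in the hops between $A$ and its complement. The exterior factors are nonnegative. Apply (3) to the interior factor, with $b_1^\dagger=b_x^\dagger$. Its partner is either $b_y$ or the $b_u$ of a hop $t_{uv}b_v^\dagger b_u$. Resumming gives (2) at finite $\beta$. Since $G^A$ decays exponentially in time, dominated convergence allows $\beta\to\infty$. ∎

### B. Strong-coupling bounds

Let $K_x=2\sum_{y\neq x}t_{xy}\langle b_x^\dagger b_y\rangle$. Resetting site $x$ to $|\bar n_x\rangle$ cannot lower the energy, so

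$$\xi_x\langle|n_x-\bar n_x|\rangle\le\langle V_x(n_x)-V_x(\bar n_x)\rangle\le K_x .\tag{4}$$

Since $K_x\le CJ\nu$ and $V_x$ grows quadratically, (4) gives $\nu^2\le C+C\nu$. Hence $\nu\le C$.

Choose a cut-off $\delta\ge(\ln z)/z$ such that $J\,\mathbb E[\chi_x1_{\xi_x>\delta}]$ tends to a limit in $(0,1)$. Divide $\mathbb Z^2$ into *tiles* of side $\lfloor\rho R\rfloor$, where $\rho$ is a small constant. A tile is *typical* if its average of $\chi_x1_{\xi_x>\delta}$ is at most $1+\rho$ times the mean. By Chernoff's bound, a tile is atypical with probability at most $e^{-cz\delta\ln z}$.

A site in a typical tile is *resonant* if $\xi_x\le\delta$, and *regular* otherwise. Resonant sites and sites in atypical tiles are called *exceptional*. The letter $r$ always denotes an exceptional site of the system.

Set $D_x=\chi_x$ on regular sites and $D_x=0$ elsewhere. For small $\rho$ there is $\eta>0$ such that, in every sample,

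$$\sum_vt_{xv}D_ve^{\rho|x-v|/R}\le1-\eta\quad\text{for all }x.\tag{5}$$

The dressed hopping $T=t+tDt+tDtDt+\cdots$ is a sum over chains with regular intermediate sites. By (5), the chains from $x$ to $y$ of total length at least $d$ contribute at most

$$Ct_0e^{-\rho d/R}\tag{6}$$

to $T_{xy}$.

We allow the hopping, including that in $K_x$, to be replaced by $t_{xy}g_xg_y$, where $g_x\geq1$ and $g_x=1$ on regular sites. Iterating (2) with single regular sites as $A$ gives, for regular $x$,

$$\bar G_{xy}\le C(1_{x=y}+D_xT_{xy})1_{y\ \rm regular}+D_x\sum_rT_{xr}g_r\bar G_{ry}.\tag{7}$$

The same holds for $\chi_{xy}$, with $D_y$ in place of $C$.

Define the local field $h(x)=\sum_rT_{xr}g_r$. Let $\phi_x=D_xh(x)$ on regular sites and $\phi_x=1$ on exceptional ones. Using (7) in both variables gives

$$\bar G_{xy}\le\nu\phi_x\phi_y+C(1_{x=y}+D_xT_{xy}),\tag{8}$$

and the last term is absent unless both sites are regular. Since $\sum_vt_{xv}g_v\phi_v\le h(x)$ and $tDT\le T$,

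$$K_x\le\begin{cases}2\nu g_xh(x),&x\text{ exceptional},\\ 2\nu D_xh(x)^2+C/z,&x\text{ regular}.\end{cases}\tag{9}$$

## III. Separating the superfluid from the glass: a resonance-driven transition

### A. Phase diagram expected from counting resonances

For $\Delta<U$, the range of the $\mu_x$ fits inside the first atomic lobe. This is the Mott side, and we consider only $\Delta>U$. Write

$$S_k=\frac{k(k+1)}2 .$$

Let $\mu_+=\mu+\Delta/2$. When $\mu_+-\Delta<0<\mu_+$, the atomic density is

$$n_{\rm at}(\mu)=\frac1\Delta\int_0^{\mu_+}\lceil s/U\rceil\,ds .$$

If $S_kU<\Delta<S_{k+1}U$, then $n_{\rm at}=1$ has a solution $\mu_0$ with $kU<\mu_+<(k+1)U$ and $\mu_+<\Delta$. For $\mu$ in a small fixed interval $I$ around $\mu_0$, the range of the $\mu_x$ contains exactly the crossings $m=1,\dots,k+1$, all in its interior. Their weights add up to $S_{k+1}$. Hence, for $0<\delta<1$,

$$J\,\mathbb E[\chi_x1_{\xi_x>\delta}]=\frac1a\,\frac{\ln(1/\delta)}{\ln z}+o(1),\qquad a=\frac{\Delta}{S_{k+1}J_*}.\tag{10}$$

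A site reaches about $z$ others, and the smallest $\xi$ among them is about $1/z$. One therefore expects order when (10) exceeds one at $\delta=1/z$, that is, when $a<1$. The parameter $a$ grows with $\Delta$, but drops whenever a new occupation enters.

### B. Phase diagram at filling $\langle n\rangle=1$: result

In each $\Lambda$, choose $\mu$ so that $\mathbb E\langle N\rangle=|\Lambda|$. This is possible because $\mathbb E\langle N\rangle$ is continuous in $\mu$. The condensate fraction is

$$n_0=|\Lambda|^{-2}\sum_{x,y}\mathbb E\langle b_x^\dagger b_y\rangle .$$

The *gap* is the least energy needed to add or remove one particle.

**Theorem.** Fix $U,\Delta,J_*>0$ with $S_kU<\Delta<S_{k+1}U$ for some $k\ge1$, and let $a=\Delta/(S_{k+1}J_*)$.

1. **Superfluid.** If $a<1$, then for every $\alpha>0$ and all sufficiently large $R$,
$$z^{-2a-\alpha}\le\liminf_{|\Lambda|\to\infty}n_0\le\limsup_{|\Lambda|\to\infty}n_0\le z^{-2a+\alpha}.$$
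2. **Bose glass.** If $a>1$, then for all sufficiently large $R$, uniformly in $\Lambda$,
$$\mathbb E\langle b_x^\dagger b_y\rangle\le C_R\exp(-|x-y|^{1/12}),$$
and the gap tends to zero in probability as $|\Lambda|\to\infty$.

The limiting superfluid region is thus the union of the fingers

$$\boxed{\,S_kU<\Delta<S_{k+1}\min(U,J_*),\qquad k=1,2,\dots}$$

The $k$th finger ends at $U=(k+2)J_*/k$ and $\Delta=S_{k+1}J_*$. Inside it, $n_0=\exp[-(1+o(1))\Delta/(S_{k+1}J)]$.

- For $U\ge3J_*$ there is no superfluid window.
- For $J_*<U<3J_*$ there is one window for each integer $1\le k<2J_*/(U-J_*)$, and each is followed by a glass. Their number diverges as $U\downarrow J_*$.
- For $U\le J_*$ the windows touch.

For example, at $U=3J_*/2$ the windows in $\Delta/J_*$ are $(1.5,3)$, $(4.5,6)$ and $(9,10)$. The theorem applies simultaneously to any finite set of parameter points, so arbitrarily many alternations occur at a single finite $R$.

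We first remove the filling constraint. By (4), $\langle|n_x-\bar n_x|\rangle\le C\min(1,J/\xi_x)$, whose average is $O(J\ln(1/J))$. So the density converges to $n_{\rm at}(\mu)$, uniformly in $\Lambda$. The density is monotone in $\mu$, and $n_{\rm at}$ has slope $(k+1)/\Delta$ on $I$. Therefore the chosen $\mu$ lies near $\mu_0$ for large $R$. All estimates below are uniform on $I$.

### C. Proof in the glass, $a>1$

Take $\delta=(\ln z)/z$, which is allowed by (10). A tile is atypical with probability at most $e^{-c\ln^2z}$. Below, $Q$ is a square made of tiles, and its subsystem is $Q\cap\Lambda$.

**Small gaps are rare.** Let $Q$ have side $lR$ with $l\ge1$, and let it contain $q$ exceptional sites. Then $\mathbb Eq^4\le(l\ln z)^C$, and $h\le Cq/z$ in this subsystem. Put $\Phi=N-\sum_x\bar n_x$. On regular sites $D_x\le Cz$, so (4) and (9) give

$$|\Phi|\le Cq+C(1+q^2)\sum_xD_x/z\le C(1+q^2)\,l^2\ln z .$$

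If the gap is below $s$, then $N(\mu+s)>N(\mu-s)$. The laws of $(\mu_x)$ at $\mu\pm s$ have equal densities except on sets of probability at most $Cs|Q|$. The change in $\mathbb E\sum_x\bar n_x$ is also at most $Cs|Q|$. Applying Cauchy-Schwarz to the change in $\mathbb E\Phi$, we get, for $s|Q|\le1$,

$$\mathbb P(\text{gap}<s)\le(l\ln z)^C(s|Q|)^{1/2}.$$

Let $X_Q$ be the matrix $\chi^Q/z$ restricted to exceptional sites. Since $\chi^Q_{xy}\le2\nu/\text{gap}$, for $W\geq 1$ we have

$$\mathbb P(\max X_Q>W\ \text{ or }\ q>W)\le(l\ln z)^CW^{-1/2}.\tag{11}$$

**Comparison of two squares.** Put $\beta_Q(x)=e^{-\rho\,{\rm dist}(x,\partial Q)/R}$ and $f_Q=X_Q\beta_Q$.

For $Q\subset Q'$, integrate (2) over time with $A=Q\cap\Lambda$. Then iterate the one-site inequality on both sides of the boundary hop. This produces chains between exceptional sites $r,r'$, each counted once according to its first exit from $Q$. They all meet $\partial Q$, so by (6) their weight is at most $C\beta_Q(r)\beta_Q(r')/z$. Thus, for exceptional $x\in Q$,

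$$f_{Q'}(x)\le(X_Q\beta_{Q'})(x)+Cf_Q(x)\sum_r\beta_Q(r)f_{Q'}(r).\tag{12}$$

**Induction on scales.** Let $d_n=100^nd_0$, where $d_0\simeq R(\ln z)^{1/10}$ is a multiple of the tile side. Let $\theta_n=\exp[-2^n(\ln z)^{1/20}]$.

An *$n$-square* consists of a cell of the grid $d_n\mathbb Z^2$, called its core, and the eight surrounding cells. It *fails* if $f_Q>\theta_n$ at some exceptional site of its core. Let $p_n$ be the supremum of the failure probability.

We claim that $p_0=o(1)$. With probability $1-o(1)$, a $0$-square has the following properties:

- It has no site with $\xi_x\le\delta_1=z^{-1}(\ln z)^{-1/2}$.
- It has at most $\ln^2z$ exceptional sites.
- Its tiles are typical also for the cut-off $\delta_1$. Each tile violates this with probability at most $e^{-c\sqrt{\ln z}}$.

Then (5) holds with $D_v=\chi_v$ on the whole square. The $\chi$ version of (7) gives $X_Q(x,r)\le C\ln z\;e^{-\rho|x-r|/R}$. On the core, therefore, $f_Q\le C\ln^3z\;e^{-\rho d_0/R}\le\theta_0$.

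Now let $Q'$ be an $(n+1)$-square. Let $A_j$, for $0\le j\le4$, be its core enlarged by $10jd_n$ on each side. For $j\le3$, *shell* $j$ consists of the $n$-squares whose cores touch $\partial A_j$. Different shells involve disjoint disorder variables.

Put $W=\theta_n^{-1/100}$ and $\sigma=e^{-\rho d_n/R}\le\theta_n^{10}$. By (11), outside probability $CW^{-1/3}$, we have $\max X\le W$ and $q\le W$ for $Q'$, the $A_j$ and all shell squares. Each of their functions $f$ is then at most $W^2$.

Let $F_j=\max_{A_j}f_{Q'}$, which is nondecreasing in $j$. Suppose no square of shell $j$ fails. Then (12) gives

$$f_{Q'}\le C\theta_nWF_{j+1}+C\sigma W^3$$

within distance $d_n$ of $\partial A_j$. Inserting this in (12) with $Q=A_j$ yields

$$F_j\le C\theta_nW^4F_{j+1}+C\sigma W^6 .$$

If this holds for three of the four shells, then $F_0\le C\theta_n^3W^{14}+C\sigma W^6\le\theta_{n+1}$. Therefore

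$$p_{n+1}\le Cp_n^2+C\theta_n^{1/300},$$

and for large $R$ induction gives $p_n\le\exp[-(3/2)^n]$.

**Decay.** Given distant $x$ and $y$, take the largest $n$ with $4d_n<|x-y|$. Let $Q$ be the $n$-square with $x$ in its core. If $x$ is exceptional, (2) and the same chain bound give $\bar G_{xy}\le C_Rd_nf_Q(x)$. Hence

$$\mathbb E[\bar G_{xy}1_{x\ \rm exceptional}]\le C_Rd_n\theta_n+Cp_n .$$

Regular $x$ is covered by (7), because $D_xT_{xr}\le Ce^{-\rho|x-r|/R}$. Since $\ln(3/2)/\ln100>1/12$, the stated decay follows.

**Absence of a gap.** Let $J_R=\sum_{y\ne x}t_{xy}$ on $\mathbb Z^2$, and fix a small $s>0$ and a length $d$. With probability tending to one, $\Lambda$ contains a square $B$ of side $d$ on which $-J_R-2s\le\mu_x\le-J_R-s$.

There $H_B\ge sN_B$. Resetting $B$ to the vacuum gives $s\langle N_B\rangle\le C_Rd$. For $b=d^{-1}\sum_{x\in B}b_x$,

$$\text{gap}\le\langle[b,[H,b^\dagger]]\rangle\le2s+\frac{C_R}d+\frac{2U\langle N_B\rangle}{d^2}.$$

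Letting $d\to\infty$ and then $s\to0$ completes the proof of part 2. ∎

### D. Proof in the superfluid, $a<1$

We show that resonant sites exchange many particles in almost every space-time cell. Reconnecting these hops along a random route then carries one particle across the sample.

Fix $0<\alpha\le\min(a,1-a)/100$ and set

$$\delta=z^{-a+\alpha},\quad\delta'=z^{-a-\alpha},\quad\mathcal L=z\delta,\quad g=z^{11\alpha},\quad\ell=\frac1{g\delta},\quad\theta=\frac1{\ln z}.$$

Let $\mathcal N$ be the even integer nearest to $\mathcal Lz^{-21\alpha}$, and put $\omega_x=(m_x/\xi_x)1_{\xi_x\ge\delta'}$. By (10), $\delta$ is an allowed cut-off, while $J\,\mathbb E\omega_x\to1+\alpha/a$.

We now also require of a typical tile that its averages of $\omega_x$ and of $1_{\xi_x\le\delta}$ lie within factors $1\pm\rho$ of their means. A tile is atypical with probability at most $e^{-z^c}$.

A *block* consists of $\lceil\rho^{-2}\rceil\times\lceil\rho^{-2}\rceil$ tiles. It contains at most $C\mathcal L$ resonant sites. A block in $\Lambda$ is *good* if no atypical tile lies within distance $R\ln^2z$. By (6), $h\le CJ$ everywhere, and $h\le CJ\delta$ in good blocks.

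**Upper bound.** By (5), the average of $\phi_x$ is at most $C\delta$ over a good block and at most $C$ over any block. So (8) gives $\limsup n_0\le C\delta^2+e^{-z^c}\le C'\delta^2$.

#### 1. Resonant sites exchange particles

On resonant sites define $\sigma_x=\sqrt{m_x}\,|m_x-1\rangle\langle m_x|$. For a block $B$, let

$$P_B=\sum_{x\ne y\ {\rm resonant\ in}\ B}t_{xy}\sigma_x^\dagger\sigma_y .$$

We use two kinds of modified Hamiltonian.

- **(a)** In some good blocks, put $g_x=g$ on at most $\mathcal N/2$ resonant sites.
- **(b)** For some good blocks, add $\theta P_B$ to $H$. This weakens some hops. We keep the unweakened amplitudes in the definition of $K_x$.

The bounds (4) and (7)–(9) hold for both. Since $g\mathcal N\le\mathcal L$, so do the bounds on $h$. By (9), $K_x\le C\nu g\delta\le C\nu$ on the sites with $g_x=g$, and $K_x\le CJ\nu$ on the others. Thus (4) again gives $\nu\le C$.

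**Lemma 2.** In the ground state of any Hamiltonian of kind (b), every good block satisfies $\langle P_B\rangle\ge\mathcal L\delta z^{-9\alpha}$.

*Proof.* Let $|\hat n_x\rangle$ be the upper of the levels $m_x-1$ and $m_x$. Define

$$Y_x=|\hat n_x\rangle\langle\bar n_x|-|\bar n_x\rangle\langle\hat n_x|,\qquad Y=\sum_{x\in B}\frac{\omega_x}{\sqrt{m_x}}Y_x .$$

Since $e^{sY}$ is unitary, $\langle[[H,Y],Y]\rangle\ge0$. There are three types of terms.

- The on-site terms contribute at most $2\omega_x$ each.
- The terms with two commutators on one end $x$ of a hop contribute at most $C\omega_xK_x/\xi_x$. Indeed, only the number-conserving part of such a term has nonzero expectation, its entries are bounded by a constant times those of the hop, and the state is nonnegative.
- The remaining terms involve the bounded operators $[b_x,Y_x]$, whose expectation in $|\bar n_x\rangle$ is $\sqrt{m_x}$.

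Let $\pi_x$ be the probability that $n_x\ne\bar n_x$. By (4), $\pi_x\le K_x/\xi_x$. We obtain

$$\sum_{x\ne y\in B}t_{xy}\omega_x\omega_y\big[1-C(\sqrt{\pi_x}+\sqrt{\pi_y}+\theta)\big]\le\sum_{x\in B}\omega_x\Big(1+\frac{CK_x}{\xi_x}\Big).$$

The tiles are typical and the block has side about $R/\rho$. For small $\rho$, therefore,

$$\sum_{x\ne y\in B}t_{xy}\omega_x\omega_y\ge\Big(1+\frac\alpha{2a}\Big)\sum_{x\in B}\omega_x .$$

The omitted diagonal has relative size $O(1/z\delta')$. Also $\sum_{y\in B}t_{xy}\omega_y\le C$. Using $\sqrt\pi\le s+\pi/s$ with a small constant $s$, we conclude that

$$\sum_{x\in B}\omega_xK_x/\xi_x\ge c\sum_{x\in B}\omega_x\ge cz .$$

On regular sites of $B$, (9) gives $K_x/\xi_x\le CJ^2+C/\mathcal L=o(1)$. The resonant sites must supply the rest, so

$$\sum_{x\ {\rm resonant\ in}\ B}K_x\ge cz\delta'^2 .\tag{13}$$

Let $b_B$ be the sum of $b_x$ over these sites, and put $f(v)=\sup_\tau\sum_xG_{xv}(\tau)$, with the same range of $x$. Cauchy-Schwarz gives $f\le C\langle b_Bb_B^\dagger\rangle^{1/2}$. The iteration that led to (7) gives $f(v)\le D_v\sum_rT_{vr}f(r)$ on regular sites. For any fixed $x_0\in B$, the left side of (13) is thus at most

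$$C\sum_vt_{x_0v}f(v)\le Ch(x_0)\langle b_Bb_B^\dagger\rangle^{1/2}\le C\delta\langle b_Bb_B^\dagger\rangle^{1/2}.$$

Hence $\langle b_Bb_B^\dagger\rangle\ge c\mathcal L^2z^{-8\alpha}$. The diagonal terms, of total size $O(\mathcal L)$, are negligible.

Finally, (4) and (9) give $\langle(n_x+1)^21_{n_x\notin\{m_x-1,m_x\}}\rangle\le C\delta$ on resonant sites of $B$. Every matrix element of $b_x^\dagger b_y-\sigma_x^\dagger\sigma_y$ involves such an outside level. By Cauchy-Schwarz its expectation is at most $C\delta^{1/2}\ll z^{-8\alpha}$. Since $t_{xy}\ge cJ/z$ within $B$, the lemma follows. ∎

#### 2. Links and poor cells

Expand $\langle\psi|e^{-2\beta(H-E_0)}|\psi\rangle=1$ in world lines on $[-\beta,\beta]$. Here $\psi$ is the ground state and $\beta$ is large enough to contain all times used below.

Label blocks by column $i$ and row $y$. *Window* $w$ is the time interval $[w\ell,(w+1)\ell)$, and a *cell* is a block together with a window. In column $i$, divide time into *segments* $[j\ell,(j+2)\ell)$ with $j\equiv i\pmod 2$.

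A *slot* is a resonant site together with one of its segments, during which its occupation makes exactly one jump, from $m-1$ to $m$. A *link* is a hop that takes a resonant site from $m$ to $m-1$ and produces the jump of a slot.

To *cut* a link, replace it by two sources. One is a $\sigma$ at the departure site and time, which we call an *outlet*. The other is a $\sigma^\dagger$ at the start of the slot's segment. Cutting divides the weight by a factor $\lambda(e,s)$ that depends only on the outlet $e$ and the slot $s$. Since $\delta\ell\le1$, this factor lies within $e^{\pm2}$ times the hopping amplitude.

Cutting all links gives a *skeleton*. Conversely, any outlet of a skeleton can be joined to any of its cut slots whose segment contains the outlet's time. These operations do not change the set of slots. Given the skeleton, a configuration is therefore a matching $M$ with weight $\lambda(M)=\prod\lambda(e,s)$.

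Unmatched outlets and slots are called *defects*. The source-free configurations are the perfect matchings. A link is *internal* if both ends lie in one block, and it then belongs to the cell containing its outlet. A cell is *poor* if it has fewer than $\mathcal N$ internal links.

**Lemma 3.** Prescribe $d$ defect slots by block and segment, and $d$ defect outlets by cell, with at most one defect per block. Prescribe also $j$ cells in distinct blocks. The disorder-averaged weight of configurations with exactly these defects, and with all $j$ cells poor, is at most

$$(C\ell\mathcal L^2)^d\,p^{\,j},\qquad p=o(1).$$

*Proof.* The defects are produced by sums of $\sigma^\dagger$ or $\sigma$ over a block, each of norm at most $C\mathcal L$. Outlet times are integrated over a window. Multiplying the weights of selected hops by constants replaces $H$ by a piecewise constant $H(\tau)$. Taking operator norms, the reweighted total is at most

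$$(C\ell\mathcal L^2)^d\exp\int\big[E_0(H)-E_0(H(\tau))\big]d\tau .\tag{14}$$

A hop generated by $P_B$ is an internal link unless its arrival site jumps again in the same segment. A defect can spoil at most one otherwise isolated hop. So a poor cell satisfies one of two conditions:

- **(i)** It contains fewer than $3\mathcal N$ hops generated by $P_B$.
- **(ii)** During its segment, the resonant sites of $B$ that take part in two or more hops make at least $\mathcal N$ such jumps in total.

Consider a family of cells of type (i) in good blocks. Weight their $P_B$ hops by $1-\theta$, so that $H(\tau)$ is of kind (b). By the variational principle and Lemma 2, each active block raises the ground energy by at least $\theta\mathcal L\delta z^{-9\alpha}$. Each cell thus contributes a factor

$$(1-\theta)^{-3\mathcal N}e^{-\theta\mathcal Lz^{-20\alpha}}\le e^{-\theta\mathcal N}.$$

In case (ii), some set of at most $\mathcal N/2$ resonant sites makes at least $\mathcal N$ hop jumps. There are at most $(Cz^{21\alpha})^{\mathcal N/2}$ such sets. Weight each of these jumps by $g$, so that $H(\tau)$ is of kind (a). By the variational principle and (9), each selected site lowers the ground energy by at most $Cg\delta$. Each cell contributes

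$$(Cz^{21\alpha})^{\mathcal N/2}\,g^{-\mathcal N}e^{C\mathcal Ng\delta\ell}\le e^{-\mathcal N}.$$

Suppose $j'$ of the prescribed cells lie in good blocks. One of the two conditions holds for at least half of them. So the weight is at most $(C\ell\mathcal L^2)^d\,2^{j'+1}e^{-\theta\mathcal Nj'/2}$, and the factor after $(C\ell\mathcal L^2)^d$ can be replaced by $1$ if $j'=0$.

Among any $j''$ blocks, at least $cj''/\ln^4z$ have independent goodness events. They are therefore all non-good with probability at most $\exp(-cj''z^c/\ln^4z)$. Averaging over the disorder proves the lemma. ∎

#### 3. Random routes

Let $\Lambda$ contain $L\times L$ blocks, with $L$ large. Choose two even columns, one in each outer third, and relabel the columns from the first to the second as $0,\dots,n$. Choose rows $y_0,y_n$ in the middle third.

Following the idea of Ref. [17], define

$$\varphi(i)=\frac1{13}\sum_{s\ge0}\sum_{l\in\mathbb Z}\upsilon_{s,l}\,2^{-s/4}\big(2^s-|i-l2^s|\big)_+ .$$

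Only tent functions supported in $[0,n]$ are kept, and the $\upsilon_{s,l}$ are independent and uniform on $[-1,1]$. This function vanishes at both ends, has slope at most one, and is $O(n^{3/4})$.

Two independent copies $\varphi_1,\varphi_2$ define a *route*:

$$y_i=\Big\lfloor y_0+\frac in(y_n-y_0)+\varphi_1(i)\Big\rfloor,\qquad j_i=i+2\Big\lfloor\frac{\varphi_2(i)-i}2\Big\rfloor .$$

Then $|y_{i+1}-y_i|\le3$, $j_{i+1}-j_i=\pm1$ and $j_0=j_n=0$. For $i<n$, the window $w_i=\max(j_i,j_{i+1})$ lies in both segments $j_i$ and $j_{i+1}$. Put $w_n=0$.

Fix $\kappa=8/\rho$. For two independent routes with the same ends, let

$$o_i=1_{j_i=j_i'}\,e^{-\kappa|y_i-y_i'|/4}.$$

**Lemma 4.** If $\zeta>0$ is smaller than a constant independent of $n$, the route average of $\prod_{0<i<n}(1+\zeta o_i)$ is at most $2$.

*Proof.* Take $0=i_0<i_1<\dots<i_m<n$, and let $d_l=\min(i_l-i_{l-1},\,n-i_l)$. If $d_l\ge2$, choose $s$ with $2^{s+1}\le d_l<2^{s+2}$. The nearest tent at scale $s$ has height at least $cd_l^{3/4}$ at $i_l$. It is supported in $(i_{l-1},n)$, so it vanishes at all earlier points.

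Averaging $o_{i_l}$ over the coefficients of this tent in $\varphi_1$ and $\varphi_2$ gives at most $Cd_l^{-3/2}$. For $d_l=1$ this bound is trivial. Averaging in the order $l=m,\dots,1$ bounds the mean of $\prod_lo_{i_l}$ by $\prod_lCd_l^{-3/2}$. Each factor is summable in $i_l$, uniformly in $i_{l-1}$ and $n$. The expanded product therefore has mean at most $\sum_m(C\zeta)^m$. ∎

#### 4. Moving one particle along a route

Given a route, *line* $i$ consists of the $L$ cells in column $i$ and window $w_i$. Give an object in column $i$ and row $y$ the weight $u_i=e^{-\kappa|y-y_i|}$. Let $Z_i(M)$ be the sum of $u_i$ over the internal links in line $i$.

Start from a perfect matching $M$ in which every line has a cell that is not poor. By Lemma 3, such configurations have averaged weight at least $1-(n+1)p^L\ge1/2$.

Choose an internal link $h_i=(e_i,s_i)$ in each line, independently, with probability $u_i(h_i)/Z_i(M)$. Replace these links by the links $(e_i,s_{i+1})$ for $0\le i<n$. This is allowed by the choice of $w_i$. The new matching $M'$ has the two defects $s_0$ and $e_n$.

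Let $\mathcal Q(M')$ be the weight carried to $M'$ by this rule, averaged over routes. Let $\int$ denote the sum over skeletons, with their weights, and the disorder average. With $u_*=(u_0(s_0)u_n(e_n))^{1/4}$, Cauchy-Schwarz gives

$$\frac14\le\mathcal Z\,\mathcal V,\qquad\mathcal Z=\int\sum_{M'}\lambda(M')u_*,\qquad\mathcal V=\int\sum_{M'}\frac{\mathcal Q(M')^2}{\lambda(M')u_*}.\tag{15}$$

The sums run over matchings with one defect slot in column $0$ and segment $0$, and one defect outlet in column $n$ and window $0$.

**Lemma 5.** $\mathcal V\le2t_0\zeta^2$, where $\zeta=C\mathcal L^{3/2}/\mathcal N^2\le C'z^{42\alpha}\mathcal L^{-1/2}=o(1)$.

*Proof.* Expanding the square gives two routes and two choices, $(M,h_i)$ and $(\tilde M,h_i')$, that produce the same $M'$. Primes on $u_i,Z_i,w_i,e_i,s_i$ refer to the second choice. We first rewrite each term as the weight of a single matching, and then sum column by column.

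*Rewriting the weights.* Let $\mathcal J$ be the set of $i<n$ with $(e_i,s_{i+1})=(e_i',s_{i+1}')$. Since $M'$ is a matching,

- $e_i=e_i'$ exactly when $i\in\mathcal J$ or $i=n$;
- $s_i=s_i'$ exactly when $i-1\in\mathcal J$ or $i=0$.

Let $\mathcal C$ be the set of columns where at least one of these equalities holds. It contains $0$ and $n$, and $j_i=j_i'$ for all $i\in\mathcal C$.

Form $M''$ from $M$ by removing $(e_i',s_{i+1}')$ for $i\notin\mathcal J$ and adding $h_i'$ for $i\notin\mathcal C$. All the $h_i$ remain internal links of $M''$. In a column of $\mathcal C$, either $h_i'=h_i$, or the unshared end of $h_i'$ is a defect of $M''$ in the block of $h_i$. There are no other defects.

Let $M''$ have $d$ defects of each kind. Counting shared ends gives $2|\mathcal J|+2=2|\mathcal C|-2d$. Consequently,

$$\frac{\lambda(M)\lambda(\tilde M)}{\lambda(M')u_*}=\frac{\lambda(M'')\prod_{i\in\mathcal C}\lambda(h_i')}{u_*\prod_{i\in\mathcal J}\lambda(e_i,s_{i+1})}\le\lambda(M'')\,t_0^{d+1}\prod_{i\in\mathcal C}C\,u_i(h_i)^{-1/2}.\tag{16}$$

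In the last step we used $\lambda(h_i')\le Ct_0$ and

$$\lambda(e_i,s_{i+1})\ge ct_0\big[u_i(h_i)\,u_{i+1}(h_{i+1})\big]^{1/4}.$$

The latter holds because blocks have side at most $\kappa R/4$ and $|y_{i+1}-y_i|\le3$.

The matching $M''$ and the two lists of links determine $M'$. So we may fix $M''$ and sum over the lists one column at a time.

*Normalizations.* In column $i$, each of the two lines has a cell with at least $\mathcal N-1$ internal links of $M''$. For each line take the distance from its route to the nearest such cell, and let $r_i$ be the larger distance. Put $X=e^{\kappa r_i}/(\mathcal N-2)$.

Within this column, the internal links of $M''$ differ from those of $M$, and from those of $\tilde M$, by at most one added link. Hence $Z_i(M)$ and $Z_i'(\tilde M)$ are both at least $1/X$. We now drop the index $i$ on $u$ and $h$.

*Columns outside $\mathcal C$.* If $w_i\ne w_i'$, the normalizations equal $Z=Z_i(M'')$ and $Z'=Z_i'(M'')$, and the choice probabilities sum to one. If $w_i=w_i'$, their sum is

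$$\sum_{h\ne h'}\frac{u(h)}{Z-u(h')}\,\frac{u'(h')}{Z'-u'(h)}\le\Big(1+X^2\sum_hu(h)u'(h)\Big)^2\le1+\frac{C\mathcal L}{\mathcal N^2}e^{4\kappa r_i}o_i .$$

Here we used $1/(Z-u(h'))\le(1+Xu(h'))/Z$, and that a cell has at most $C\mathcal L$ links.

*Columns in $\mathcal C$.* The link $h'$ is determined by $h$ and the defect, if there is one. Include the factor from (16), and sum over the links $h$ in row $y$. The result is at most

$$C\mathcal LX^2(uu')^{1/2}\le\frac{C\mathcal L}{\mathcal N^2}e^{2\kappa r_i}\,o_i\,e^{-\kappa|y-y_i|/4}.$$

This is summable over $y$. Any defect lies in this row, and its segment or window is fixed by the second route.

*Summing over $M''$.* Expand the product over columns. Let $\mathcal A$ be the set of columns in which a term other than $1$ is taken. It contains $\mathcal C$.

The condition $r_i\ge s$ forces $s$ specified cells in one of the two lines to be poor, and these lie in distinct blocks. By Lemma 3, the factors $e^{4\kappa r_i}$ therefore cost at most $2\sum_s(pe^{4\kappa})^s\le C$ per column of $\mathcal A$.

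The defects cost $(C\ell\mathcal L^2)^d$. Since $t_0\ell\mathcal L\le1$, multiplying by $t_0^d$ leaves at most $C\mathcal L^{1/2}$ per defect. Each column of $\mathcal A$ thus contributes at most $\zeta o_i$. For fixed routes the total is at most

$$t_0\,\zeta^2\prod_{0<i<n}(1+\zeta o_i).$$

Lemma 4 completes the proof. ∎

By (15) and Lemma 5, and again using $t_0\ell\mathcal L\le1$,

$$\mathcal Z\ge c\,\ell\mathcal L^2z^{-84\alpha}.$$

On the other hand, $\sigma_x\le b_x$ entrywise, so

$$\mathcal Z\le\mathbb E\int_0^\ell d\tau\sum_{x\in{\rm column}\ 0}\ \sum_{x'\in{\rm column}\ n}\big(u_0(x)u_n(x')\big)^{1/4}G_{xx'}(\tau).$$

Sum this over the at least $cL^4$ choices of end columns and rows. Each pair of sites receives total weight at most $C$. Since $H\ge E_0$, for $\tau>0$ we have

$$\sum_{x,x'}G_{xx'}(\tau)\le\sum_{x,x'}\langle b_{x'}b_x^\dagger\rangle .$$

With $|\Lambda|\le CL^2z$, we obtain

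$$n_0\ge c\,\delta^2z^{-84\alpha}-|\Lambda|^{-1}.$$

As $\alpha$ can be taken arbitrarily small, this and the upper bound prove part 1. ∎

### E. Remarks on the scope of the result

The theorem requires large $R$. It does not locate the boundary for nearest-neighbour hopping, where the evidence remains numerical [4–6].

We identify the superfluid by off-diagonal long-range order and do not compute its stiffness. The glass is shown to be gapless and to have rapidly decaying correlations at fixed $R$. Its positive compressibility, $(k+1)/\Delta$, is established only for the limiting equation of state.

The lines $a=1$ and $\Delta=S_kU$ are excluded. In particular, the thin glass layer expected next to the Mott phase [2] is not resolved.

## IV. Conclusion

For large hopping range, the SF-BG boundary of the two-dimensional disordered Bose-Hubbard model at unit filling is set by the total weight of the atomic level crossings within the disorder band. This weight jumps whenever $\Delta/U$ passes a triangular number, and each jump opens a superfluid finger. The first finger corresponds to the re-entrant phase found by Monte Carlo and percolation methods. It is followed by infinitely many others, with tips at $U=2J\ln z\,(k+2)/k$. Whether the second finger survives at short hopping range is an open question.
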